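\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\He}{\operatorname{He}(3)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid Hyperelliptic Fivefolds]{The Classification of Rigid Hyperelliptic Fivefolds}
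\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are exactly $880$ rigid hyperelliptic manifolds of dimension five up to biholomorphism, and $198$ up to diffeomorphism. They are \'etale quotients of the fifth power of the Fermat elliptic curve, and we describe them in terms of ternary linear codes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{hyperelliptic manifold} is the quotient $X=T/G$ of a complex torus $T=V/\Lambda$ by a free action of a finite group $G\neq1$ containing no translations. These are the compact flat K\"ahler manifolds other than tori, and $G$ is the holonomy group. The possible groups were found by Bagnera--de Franchis and Enriques--Severi for surfaces, by Uchida--Yoshihara, Lange and Catanese--Demleitner for threefolds \cite{UY,La,CD}, and by Demleitner for fourfolds \cite{Dem}.

We are concerned with those $X$ whose complex structure is rigid. Demleitner and Glei\ss ner \cite{DG} proved that they have dimension at least four, and that a rigid fourfold has holonomy $\ZZ_3^2$ or $\He$, the Heisenberg group of order $27$. They found $16$ such fourfolds up to biholomorphism and $12$ up to diffeomorphism. Their proof starts from the lists of groups just mentioned and uses computer algebra. In \cite[Section 3]{DG} they ask for a determination of the holonomy groups which is independent of these lists.

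In this paper we carry out the whole classification in dimension five. We use neither lists of groups nor a computer. The first step is the following theorem. Its part (a) is due to \cite{DG}, and we give a proof of the kind asked for there.

\begin{theorem}\label{thmA}
Let $X$ be a rigid hyperelliptic manifold of dimension $n$ with holonomy $G$.
\begin{itemize}
\item[(a)] If $n\le4$, then $n=4$ and $G$ is $\ZZ_3^2$ or $\He$.
\item[(b)] If $n=5$, then $G$ is $\ZZ_3^2$, $\ZZ_3^3$, $\He$ or $\He\times\ZZ_3$.
\end{itemize}
\end{theorem}

To state the main result, put $\omega=e^{2\pi i/3}$ and $P=\ZZ_3^2$. Let $\chi_1,\dots,\chi_4$ be the characters sending $(a,b)\in P$ to $\omega^a,\omega^b,\omega^{a+b},\omega^{2a+b}$, and let $V_0$ be their sum. We realize $\He$ on $Y=\CC^3$ as the group generated by
\[
u=\diag(1,\omega,\omega^2)\qquad\text{and}\qquad v\colon(w_1,w_2,w_3)\mapsto(w_3,w_1,w_2).
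\]
Its centre is generated by $k=\omega\cdot\mathrm{id}$, and we identify $\He/\langle k\rangle$ with $P$. An additional direct factor $\ZZ_3$ has a generator $z$, and $\chi_5$ is the character which is trivial on the first factor and sends $z$ to $\omega$.

\begin{theorem}\label{thmB}
There are exactly $880$ biholomorphism classes of rigid hyperelliptic fivefolds, and they form $198$ diffeomorphism classes. They are distributed as follows, where $V$ is the analytic representation up to automorphisms of $G$.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|c|c|}\hline
type & $G$ & $V$ & bihol.\ classes & diffeo.\ classes\\\hline\hline
$1$ & $\ZZ_3^2$ & $V_0+\chi_j$, $1\le j\le4$ & $74$ & $22$\\
$2$ & $\ZZ_3^3$ & $V_0+\chi_5$ & $626$ & $96$\\
$3$ & $\He$ & $Y+2\chi_1$ & $6$ & $6$\\
$4$ & $\He$ & $Y+\chi_1+\chi_2$ & $140$ & $58$\\
$5$ & $\He\times\ZZ_3$ & $Y+\chi_1+\chi_5$ & $34$ & $16$\\\hline
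\end{tabular}
\end{center}
All of them are \'etale quotients of $E^5$, where $E=\CC/\ZZ[\omega]$. Different diffeomorphism classes have non-isomorphic fundamental groups. The $28$ classes of types $1$ and $3$ also contain non-rigid hyperelliptic manifolds, and the other $170$ do not.
\end{theorem}

Explicit data for all these manifolds are listed in Section \ref{sec-count}. The last assertion has no counterpart for fourfolds, where rigidity depends only on the fundamental group \cite[Theorem 1.2]{DG}.

Some examples with Abelian holonomy were known. Bauer and Catanese \cite[Theorem 3.4]{BC} constructed one with group $\ZZ_3^2$ in each dimension $n\ge4$, see also \cite{BG}. Examples with group $\ZZ_3^r$ in complex dimension $r+2$ come from the theory of flat manifolds with $b_1=0$, see \cite{HiS} and \cite[Section 2]{HLS}. Our general strategy of classifying lattices and cocycles modulo a normalizer is that of \cite{Ch,DG}. The two Heisenberg lattices below appear in \cite{DG,GK}, and binary codes were used by Ha\l enda \cite{Ha} for complex Hantzsche--Wendt manifolds. We do not settle dimension six, where the holonomy need not be a $3$-group (Remark \ref{six}).

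Section \ref{sec-prel} contains preliminaries. In Section \ref{sec-groups} we prove Theorem \ref{thmA} by splitting the character identity $\det(1-g\,|\,V)=0$ according to the degrees of the constituents. Section \ref{sec-bieb} turns the classification into an orbit problem. In Section \ref{sec-latt} we show that $\pi_1(X)$ is determined by the actions on the irreducible summands of $V$, a ternary code and one further linear map. These data are enumerated in Section \ref{sec-count}, where we also recover the numbers of \cite{DG}. Section \ref{sec-end} completes the proof of Theorem \ref{thmB}.

\medskip
\noindent\textbf{Notation.} We put $R=\ZZ[\omega]$ and $\theta=\omega-1$, so that $R/\theta R=\FF_3$ and $\theta^2R=3R$. Representations are identified with their characters, and tensor products are written as products. We put $G^*=\Hom(G,\FF_3)$ and regard characters of order $3$ also as elements of $G^*$. The commutator subgroup of $G$ is $G'$.

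\section{Preliminaries on Rigid and Free Actions}\label{sec-prel}

Let $X=T/G$ be hyperelliptic. An element $g\in G$ acts by $w\mapsto gw+\tau(g)$. The linear parts form a faithful representation of $G$ on $V$, the \emph{analytic representation}. By \cite[Corollary 2.6]{DG},
\begin{center}
\emph{$X$ is rigid if and only if $V$ and $\ov V$ have no common irreducible constituent.}
\end{center}
In that case no constituent of $V$ is self-conjugate. Since $V+\ov V=\Lambda\otimes\CC$, every Galois conjugate of a constituent of $V$ occurs in $V$ or in $\ov V$.

Let $\pr_g$ be the projection onto $V^g$ along $(g-1)V$. Solving the fixed point equation gives
\begin{equation}\label{fix}
g\text{ has a fixed point on }T\iff \pr_g\tau(g)\in\pr_g\Lambda .
\end{equation}
So each $g\in G$ has the eigenvalue $1$. The following refinement is the principal block argument used by Hiss and Szczepa\'nski \cite{HS}.

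\begin{lemma}\label{idem}
Let $p$ be a prime and let $e\in\ZZ_{(p)}[G]$ be a central idempotent of augmentation $1$. Then every $p$-element $g\ne1$ of $G$ has the eigenvalue $1$ on $eV$.
\end{lemma}

\begin{proof}
A central element of the group ring acts on cohomology through its augmentation. Thus the class of the extension $\pi_1(X)$ in $H^2(G,\Lambda_{(p)})$ lies in $H^2(G,e\Lambda_{(p)})$. Its restriction to $\langle g\rangle$ is non-zero, because $\pi_1(X)$ is torsion free. Finally, $H^2(\langle g\rangle,e\Lambda_{(p)})$ is a quotient of $(e\Lambda_{(p)})^g$.
\end{proof}

We also need two standard facts on finite groups. For the first, cf.\ \cite{Co}.

\begin{lemma}\label{cover}
Let a finite group $G$ be the union of proper subgroups $H_1,\dots,H_m$. Then $\sum_{i\ne j}[G:H_i]^{-1}\ge1$ for each $j$. In case of equality, $H_j$ contains the intersection of any two of the others. In particular $m\ge3$, and if $m=3$, the $H_i$ are the preimages of the subgroups of order $2$ of a quotient $\ZZ_2^2$.
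\end{lemma}

\begin{proof}
The sets $H_i\setminus H_j$ cover $G\setminus H_j$, and $|H_i\setminus H_j|\le|G\setminus H_j|/[G:H_i]$.
\end{proof}

\begin{lemma}\label{twist}
Let $\lambda$ be a linear character and $U$ a character of degree $d$ with $\lambda U=U$. Then $\lambda^d=1$, and $U$ is induced from $\ker\lambda$.
\end{lemma}

\begin{proof}
The first claim follows by taking determinants. By Clifford theory for a cyclic quotient, the sum of a $\langle\lambda\rangle$-orbit of irreducible characters is induced from $\ker\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec-groups}

Let $X$ be rigid of dimension $n\le5$. Write $V=\lambda_1+\dots+\lambda_l+W$, where the $\lambda_i$ are linear and $W$ has no linear constituent. Each $\lambda_i$ has order at least $3$. The virtual character $\Delta=\sum_i(-1)^i\wedge^iW$ takes the value $\det(1-g\,|\,W)$ at $g$, so $\Delta\prod_i(1-\lambda_i)=0$. For a virtual character $F$, let $F_{[d]}$ be the part formed by its irreducible constituents of degree $d$. Multiplication by linear characters preserves degrees. Hence
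\begin{equation}\label{key}
(1-\lambda_1)\cdots(1-\lambda_l)\,\Delta_{[d]}=0\qquad\text{for every }d.
\end{equation}
We shall use the following observation several times.
\begin{itemize}
\item[$(*)$] If $U$ has degree $2$, then no non-linear constituent of $V$ or $\ov V$ occurs in $U\ov U$.
\end{itemize}
Indeed, $U\ov U-1$ is self-conjugate of degree $3$, so a non-linear constituent is self-conjugate.

\begin{prop}\label{W3}
Either $W=0$, or $W$ is irreducible of degree $3$.
\end{prop}

\begin{proof}
We exclude the other five possibilities for the degrees of the constituents of $W$.

\smallskip
\emph{Degree $2$.} Here $\Delta_{[1]}=1+\det W$. By \eqref{key}, $\det W=-1$ on the set $\Omega$ where all $\lambda_i$ differ from $1$. So a product of two elements of $\Omega$ never lies in $\Omega$. An element outside all $\ker\lambda_i^2$ would lie in $\Omega$ together with its square. By Lemma \ref{cover}, $l=3$ and the $\lambda_i^2$ are the non-trivial characters of a quotient $\ZZ_2^2$. Multiplying by squares if necessary, we find $g$ and $h$ on which $(\lambda_1,\lambda_2,\lambda_3)$ takes values of the form $(\pm i,\pm i,-1)$ and $(\pm i,-1,\pm i)$. Then $g$, $h$ and one of $gh^{\pm1}$ lie in $\Omega$, a contradiction.

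\smallskip
\emph{Degree $4$.} Put $\delta=\det W$ and $B=(\wedge^2W)_{[1]}$. Then $\Delta=1-W+\wedge^2W-\delta\ov W$ and $\Delta_{[1]}=1+\delta+B\ne0$. So $l=1$, the character $\lambda=\lambda_1$ has order $3$, $4$ or $6$, and $\lambda\Delta=\Delta$. The multiplicities in $\Delta_{[4]}$ add up to $-1$ or $-2$, while a character of order $3$ permutes the irreducible characters of degree $4$ freely. Hence $\lambda$ has order $4$.

Now $\Delta_{[1]}$ contains all powers of $\lambda$, so $B$ contains two of $\lambda,\lambda^2,\lambda^3$. A constituent $\mu$ of $B$ satisfies $W=\mu\ov W$. As $W\ne\ov W$, it follows that $\lambda W\ne W$, and that $B$ does not contain two consecutive powers of $\lambda$. Therefore $B$ contains $\lambda$ and $\lambda^3$, and $\delta=\lambda^2$. Moreover $\lambda^2W=W$ and $\delta\ov W=\lambda W$. Consequently the character $\wedge^2W-\lambda-\lambda^3$ of degree $4$ is $\lambda$-invariant, so it is induced from a linear character of $N=\ker\lambda$. Thus $N'$ acts trivially on $\wedge^2W$, and hence by $\pm1$ on $W$.

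The group $N$ acts by translations on the quotient elliptic curve of $T$ belonging to $\lambda$, so $N'$ acts trivially there. By \eqref{fix}, an element of $N'$ acting as $-1$ on $W$ would have a fixed point. So $N$ is Abelian. Then $W$ is induced from $N$, which contradicts $\lambda W\ne W$.

\smallskip
\emph{Degrees $2,2$.} Let $W=W_1+W_2$ and $\delta_i=\det W_i$, so that $W_i=\delta_i\ov W_i$. Put $F=(1+\delta_2)W_1+(1+\delta_1)W_2$. Then
\[
\Delta_{[1]}=(1+\delta_1)(1+\delta_2)+(W_1W_2)_{[1]},\qquad \Delta_{[2]}=(W_1W_2)_{[2]}-F.
\]
Again $l=1$ and $\lambda\Delta=\Delta$. By $(*)$, $W_1W_2$ and $F$ have no common constituent, so $\lambda F=F$. As $F$ is a sum of four irreducible characters of degree $2$, the order of $\lambda$ is prime to $3$, hence equal to $4$. Considering $\Delta_{[1]}$, we see that $(W_1W_2)_{[1]}$ has degree $0$ or $4$.

In the first case $(1+\delta_1)(1+\delta_2)=1+\lambda+\lambda^2+\lambda^3$, say $\delta_1=\lambda^2$ and $\delta_2=\lambda^{\pm1}$. From $(1-\lambda^2)F=0$ we get $(1+\delta_2)W_1=\lambda^2(1+\delta_2)W_1$. So $W_1=\lambda^2W_1=\ov W_1$ or $W_1=\lambda^{\mp1}W_1$. The former contradicts rigidity and the latter Lemma \ref{twist}.

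In the second case $G'$ acts trivially on $W_1\otimes W_2$. So $G'=\{1,\iota\}$, where $\iota=-1$ on $W$. All squares are central, hence $\lambda$ is non-trivial on the centre $Z$. For $g\in Z\setminus\ker\lambda$, both $g$ and $\iota g$ have the eigenvalue $1$ on $W$, so $g$ acts on $(W_1,W_2)$ by $\pm(1,-1)$. These elements generate $Z$, so the character $W_1$ is real on $Z$. It vanishes outside $Z$, because there $g$ is conjugate to $\iota g$. Thus $W_1=\ov W_1$, a contradiction.

\smallskip
\emph{Degrees $2,3$.} Let $W=U+H$ with $\dim U=2$, and put $\delta=\det U\neq1$ and $\eta=\det H$. We first show that $U$ does not occur in $\End(H)$. Otherwise the commutator of a basis of $U\subset\End(H)$ is zero or spans a copy of $\delta$. In the latter case $\delta H=H$. By Lemma \ref{twist}, the image of $G$ in $\GL(H)$ then has an Abelian normal subgroup of index $3$, and so it has no irreducible character of degree $2$. In the former case $U$ generates a commutative $G$-stable algebra, whose nilradical vanishes because $H$ is irreducible. Then $U$ is the space of traceless diagonal matrices for three lines permuted by $G$, so it is self-conjugate. Both cases are impossible.

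We have $l=0$ and $\Delta=(1+\delta-U)(1-\eta-H+\eta\ov H)=0$. The part of degree $1$ is $(1+\delta)(1-\eta)=0$. If $\eta\ne1$, then $\eta=\delta$ has order $2$ and $\eta U=\ov U\ne U$. The part of degree $2$ then shows that $U$ occurs in $UH$, contrary to $(*)$. So $\eta=1$, and
\[
(1+\delta)H+U\ov H=(1+\delta)\ov H+UH .
\]
By the first paragraph, neither $H$ nor $\delta H$ occurs in $UH$. Hence $H=\delta\ov H$ and $\delta H=\ov H$. The first equation gives $\delta^3=1$, and together they give $\delta^2H=H$. So $H=\delta H=\ov H$, a contradiction.

\smallskip
\emph{Degree $5$.} This case is excluded by the main theorem of \cite{HS}, but there is a short direct argument. The character field of $V$ is imaginary quadratic, so $V$ is rational on $5$-elements. A non-trivial $5$-element therefore has the five fifth roots of unity as eigenvalues, and trace $0$. It follows that $5$ divides $|G|$ exactly once. Hence the central idempotent $e$ with $1-e=\frac5{|G|}\sum_g(V+\ov V)(g)\,g$ lies in $\ZZ_{(5)}[G]$. As $eV=0$, this contradicts Lemma \ref{idem}.
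\end{proof}

\begin{prop}\label{abelian}
If $W=0$, then $(G,V)$ is $(P,V_0)$, or is of type $1$ or $2$.
\end{prop}

\begin{proof}
The group $G$ is Abelian. Let $p$ divide $|G|$, and apply Lemma \ref{idem} to the average over the $p'$-part of $G$. It shows that the Sylow $p$-subgroup is covered by the kernels of the $\lambda_i$ of $p$-power order. By Lemma \ref{cover}, this requires at least five distinct kernels if $p=2$, four if $p=3$, and six if $p\ge5$. So $G$ is a $2$-group or a $3$-group.

If $p=2$, equality holds in Lemma \ref{cover} for every $j$. So all five kernels have index $4$, and any two meet trivially. Then $G$ embeds in $\ZZ_4^2$ and contains five involutions, which is absurd. If $p=3$, a character of order at least $9$ would share its kernel with two other $\lambda_i$, leaving at most three kernels. Hence $G=\FF_3^r$ is covered by $m\le5$ distinct hyperplanes with trivial intersection.

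If $r=2$, all four hyperplanes occur. Let $r\ge3$. If $m\le r+1$, the $m$ linear forms satisfy at most one relation, so they can be made non-zero simultaneously. Thus $r=3$ and $m=5$, and five lines cover the $13$ points of $\mathbb P^2(\FF_3)$. If no four were concurrent, the numbers of double and triple points would satisfy $n_2+2n_3=20-13$ and $n_2+3n_3=10$. This gives $n_3=3$, but five lines have at most two triple points. So four of the $\lambda_i$ factor through a quotient $P$ and have distinct kernels.

There are $16$ sets of four non-trivial characters of $P$ with distinct kernels. In $\{\chi_1,\dots,\chi_4\}$ the only triple with product $1$ is $\chi_2,\chi_3,\chi_4$. So the stabilizer of this set in $\GL(P)$ fixes $\chi_1$, and it has order $3$. Since $|\GL(P)|=48$, all $16$ sets are equivalent.
\end{proof}

\begin{prop}\label{nonabelian}
If $W$ is irreducible of degree $3$, then $(G,V)$ is $(\He,Y+\chi_1)$, or is of type $3$, $4$ or $5$.
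\end{prop}

\begin{proof}
Here $l\le2$ and $\Delta=1-\eta-W+\eta\ov W$ with $\eta=\det W$. By \eqref{key} for $d=1$, the kernels of $\eta$ and the $\lambda_i$ cover $G$. So $\eta=1$ by Lemma \ref{cover}. For $d=3$ we get
\[
(W-\ov W)\textstyle\prod_i(1-\lambda_i)=0.
\]
Suppose that $\lambda_iW\ne W$ for all $i$. The term $W$ must cancel, so $l=2$ and $W=\mu\ov W$ with $\mu=\lambda_1\lambda_2$. Then $\mu^3=1$ and $(1-\lambda_1)(1-\lambda_2)(1-\mu^{-1})W=0$. Let $G_0$ be the common kernel of all linear characters $\nu$ with $\nu W=W$. We have $\nu W=\nu'W$ if and only if $\nu=\nu'$ on $G_0$. Hence $\lambda_1,\lambda_2,\mu$ are non-trivial on $G_0$, and $(1-\lambda_1)(1-\lambda_2)(1-\mu^{-1})$ vanishes on $G_0$. As $\mu$ has order $3$, this contradicts Lemma \ref{cover}.

So we may assume that $\lambda_1W=W$. By Lemma \ref{twist}, $N=\ker\lambda_1$ has index $3$ and acts diagonally on $V$. Let $N_0$ be its $3'$-part, and apply Lemma \ref{idem} to the average over $N_0$. Since two proper subgroups cannot cover the $3$-group $G/N_0$, we get $W\subset V^{N_0}$. Thus $N_0$ acts only through $\lambda_2$, so it is central and $G$ is nilpotent. If a prime $p$ divided $|N_0|$, the average over the $p'$-part of $G$ would violate Lemma \ref{idem}. So $G$ is a $3$-group.

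Since $n\le 5$, all constituents of $V$ now have values in $\QQ(\omega)$. An element with an eigenvalue of order at least $9$ on $W$ would have characteristic polynomial $t^3-\omega^{\pm1}$, contrary to $\eta=1$. So the image of $N$ in $\GL(W)$ lies in $\langle u,k\rangle$. It is non-scalar and stable under cyclic permutation of the coordinates, hence equal to $\langle u,k\rangle$. After rescaling the basis, the image of $G$ is $\He$. The character $\lambda_1$ factors through this image. If $\lambda_2$ is present and does not, then $G=\He\times\ZZ_3$.

Finally, $\Out(\He)=\GL(P)$, and the stabilizer of $Y$ is $\SL(P)$. This group acts transitively on the non-zero elements of $P^*$, and simply transitively on the $24$ unordered bases. This gives the stated normal forms.
\end{proof}

These three propositions prove Theorem \ref{thmA}.

\section{Bieberbach's Theorems and the Orbit Problem}\label{sec-bieb}

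We identify $\pi_1(X)$ with the group $\Gamma$ of all lifts of elements of $G$ to $V$. By Bieberbach's theorems, two hyperelliptic manifolds are diffeomorphic if and only if their groups $\Gamma$ are isomorphic, if and only if these are conjugate under a real affine map. They are biholomorphic if and only if the groups are conjugate under a complex affine map, see \cite[Corollary 4.5]{DG}.

Fix $(G,V)$. Call two groups \emph{strictly equivalent} if they are conjugate under an affine map whose linear part commutes with $G$. Such a map is holomorphic, because $\Hom_G(\ov V,V)=0$. Let $\mathcal M$ be the set of strict equivalence classes. Let $\Sigma_\CC\le\Sigma_\RR$ be the stabilizers in $\Out(G)$ of the characters $V$ and $V+\ov V$. Then
\[
\{\text{biholomorphism classes}\}=\mathcal M/\Sigma_\CC,\qquad
\{\text{diffeomorphism classes}\}=\mathcal M/\Sigma_\RR .
\]
For type $1$ we let $\mathcal M$ be the disjoint union over $j=1,\dots,4$, and take the groups $\Sigma_\CC$, $\Sigma_\RR$ of $V_0$.

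Let $x_i$ generate $\ker\chi_i\le P$ for $1\le i\le4$. A non-zero element of $P$ has three preimages in $\He$. They are conjugate, and we denote any of them by the same letter. The action on the four lines $\langle x_i\rangle$ identifies $\GL(P)/\{\pm1\}$ with $\mathfrak S_4$, and the determinant with the sign. Let $\mathfrak A_3\le\GL(P)$ be the subgroup of order $3$ fixing $x_1$. Then $\Sigma_\CC=\mathfrak A_3$, except for type $4$, where $\Sigma_\CC=1$. With $\mathcal B$ the stabilizer of $\langle x_1\rangle$, the groups $\Sigma_\RR$ for types $1,\dots,5$ are
\[
\GL(P),\qquad\GL(P)\times\{\pm1\},\qquad\mathcal B,\qquad\operatorname{Stab}\{\langle x_1\rangle,\langle x_2\rangle\},\qquad\mathcal B\times\{\pm1\}.
\]
The factor $\{\pm1\}$ acts on $\langle z\rangle$. The two kinds of fourfolds have the same groups as types $1$ and $3$.

\section{Lattices, Cocycles and Codes}\label{sec-latt}

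From now on $(G,V)$ is one of the pairs found in Section \ref{sec-groups}. For an isotypic component $U$ of $V$, let $\Lambda_U$ be the projection of $\Lambda$ to $U$. The group $G$ acts on $T_U=U/\Lambda_U$, with translation part $\tau_U$. We put
\[
\Lambda^+=\textstyle\bigoplus_U\Lambda_U,\qquad\Gamma^+=\Lambda^+\Gamma .
\]
Up to a change of origin, $\Gamma^+$ is determined by the lattices $\Lambda_U$ and the classes $[\tau_U]\in H^1(G,T_U)$. We first describe these, and then locate $\Gamma$ inside $\Gamma^+$.

\subsection{Lattices}
Let $I\subset\ZZ[G]$ be the augmentation ideal. In $Y$ consider the lattices
\[
L_1=\{w\in R^3\mid w_1\equiv w_2\equiv w_3\bmod\theta\}\ \subset\
L_2=\{w\in R^3\mid w_1+w_2+w_3\equiv0\bmod\theta\}.
\]
The quotient $L_2/L_1\cong\FF_3$ is generated by $(0,1,-1)$, and $L_1/\theta L_2\cong\FF_3^2$ has the basis $(1,1,1)$, $(\theta,0,0)$. Applying $u-1$ and $v-1$ to these vectors, one finds that $IL_2=L_1$ and $IL_1=\theta L_2$. One also finds that $(x,w)\mapsto(x-1)w$ induces an isomorphism and a perfect pairing
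\begin{equation}\label{pair}
P\otimes L_2/L_1\xrightarrow{\ \sim\ }L_1/\theta L_2,\qquad
\langle\ ,\ \rangle\colon P\times\theta^{-1}L_1/L_2\longrightarrow L_2/L_1 .
\end{equation}
The normalizer of $\He$ in $\GL_\RR(Y)$ is generated by the scalars, $\He$, complex conjugation and the matrices $\diag(1,1,\omega)$ and $\theta^{-1}(\omega^{ab})_{0\le a,b\le2}$, because these induce all of $\GL(P)$. Apart from the scalars, these generators preserve $L_1$ and $L_2$. So a statement about these lattices and a non-central element of $\He$ needs to be checked only for $u$.

\begin{lemma}\label{cube}
Let $U$ be an irreducible isotypic component, and let $g\in G$ be such that $V^g$ is a line in $U$. Then $\theta\pr_g\Lambda\subset\Lambda$.
\end{lemma}

\begin{proof}
Some central element of $G$ acts on $U$ as $\omega$. Choose the origin of $T_U$ at one of its fixed points. Then $\theta\tau_U(g)\in\Lambda_U$. By \eqref{fix}, $t=\pr_g\tau(g)$ generates the group $\theta^{-1}\pr_g\Lambda/\pr_g\Lambda$ of order $3$. Now $\Lambda$ contains $3t$, the cube of a lift of $g$, and it contains $3\pr_g\Lambda=(1+g+g^2)\Lambda$. Together they generate $\theta\pr_g\Lambda$.
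\end{proof}

\begin{prop}\label{lattices}
We have $I\Lambda^+\subset\Lambda$. If $Y$ occurs in $V$, then after scaling either $\Lambda_Y=L_2$, or $\Lambda_Y=L_1\subset\Lambda$.
\end{prop}

\begin{proof}
If $G$ is Abelian, Lemma \ref{cube} gives $I\Lambda_U=\theta\Lambda_U\subset\Lambda$ for all components $U$ with at most one exception: use $g=x_i$, or $g=x_iz$ for type $2$. For $w\in\Lambda$ and $g\in G$, all components of $(g-1)w\in\Lambda$ but one therefore lie in $\Lambda$. Hence so does the last one.

If $G$ is non-Abelian, the lemma applies to $x_3$ and $x_4$, multiplied by $z$ for type $5$. In a suitable basis of $Y$ these act as $u$ and $v^{\pm1}$. The base change normalizes $\He$, so it does not affect the claim. Scale so that the coordinate projections of $\Lambda_Y$ equal $R$. The lemma for $u$ gives $\theta R^3\subset\Lambda$. So $\Lambda_Y/\theta R^3$ is a non-zero $v$-stable subspace of $\FF_3^3$, and $\Lambda_Y$ is $R^3$, $L_2$ or $L_1$. The lemma for $v$ gives
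\[
\tfrac{\theta}{3}(w_1+w_2+w_3)\cdot(1,1,1)\in\Lambda\qquad\text{for all }w\in\Lambda_Y .
\]
This excludes $R^3$, and in the other two cases it gives $L_1\subset\Lambda$. Thus $I\Lambda_Y\subset\Lambda$. If $U$ is one of the remaining components, there is $g$ acting as $\omega$ on $U$ and trivially on the third component, if there is one. Applying $g-1$ to $\Lambda$ gives $\theta\Lambda_U\subset\Lambda$.
\end{proof}

The lattices $L_1$ and $L_2$ are not isomorphic, since $L_1/IL_1$ and $L_2/IL_2$ have different orders.

\subsection{Cocycles}
Let $U$ belong to a linear character $\lambda$. Take the origin of $T_U$ at a fixed point of an element outside $\ker\lambda$. Since $G=\ker\lambda\rtimes\ZZ_3$, we obtain
\[
H^1(G,T_U)=\Hom_G(\ker\lambda,T_U).
\]
If $G$ is Abelian or $\lambda=\chi_5$, these are just the homomorphisms into the $\theta$-torsion $T_U[\theta]$. Otherwise $\lambda=\chi_i$ with $i\le2$, and $\ker\lambda$ is generated by $x_i$, $k$ and possibly $z$. Then $\tau_U(x_i)\in T_U[\theta^2]$ and $\tau_U(z)\in T_U[\theta]$ are arbitrary, and $\tau_U(k)=\pm\theta\tau_U(x_i)$.

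For types $1$ and $3$ there is a component $U$ of dimension two. It is the fixed space of $x_j$, respectively $k$, so $\tau_U(x_j)\ne0$, respectively $\tau_U(k)\neq0$. The class is determined by one torsion point of $T_U\cong E^2$. Since $R$ is a principal ideal domain, we may assume that this point lies in $E\times0$. We split $U$ accordingly, as $V_j\oplus V_5$ for type $1$ and as $V_1\oplus V_2$ for type $3$. The class on the second line is zero. In all other cases $V_i$ denotes the line belonging to $\chi_i$.

So $V$ is a sum of irreducible \emph{summands} $V_i$, where we allow the index $i=Y$. Each comes with a lattice $\Lambda_i$, a torus $T_i$ and a cocycle $\tau_i$. For a line $V_i$ we take $\Lambda_i=R$ and call its character $\lambda_i$. The line is \emph{wild} if $G$ is non-Abelian and $\tau_i(k)\ne0$, and \emph{tame} otherwise. On a wild line, the units of $R$ act simply transitively on the six possible values of $\tau_i(x_i)$. On a tame line we can take $\tau_i=\psi_i/\theta$, where $\psi_i\in G^*$ is unique modulo $\lambda_i$. Lifts of $g,h\in G$ then have the commutator
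\[
\beta_i(g,h)=\lambda_i(g)\psi_i(h)-\lambda_i(h)\psi_i(g)\in R/\theta R
\]
on $V_i/\theta R$. The alternating form $\beta_i$ determines the class of $\tau_i$.

\begin{lemma}\label{Ycoc}
Let $\Lambda_Y$ be $L_1$ or $L_2$. Every class in $H^1(G,T_Y)$ has a representative $\tau_Y$ with values in $\theta^{-1}L_1/\Lambda_Y$ and $\tau_Y(k)=0$.
\begin{enumerate}
\item For $G=\He$, the formula $q(x)=\langle x,\tau_Y(x)\rangle$ defines a bijection from $H^1(G,T_Y)$ to the set of quadratic forms $q\colon P\to L_2/L_1$.
\item For $G=\He\times\ZZ_3$, the classes correspond to the pairs $(q,\tau_Y(z))$. If $\Lambda_Y=L_1$, then $a=\tau_Y(z)$ is any element of $L_2/L_1$, and we put $\ell=0$. If $\Lambda_Y=L_2$, then $\tau_Y(z)$ is given by the linear form $\ell=\langle\,\cdot\,,\tau_Y(z)\rangle$ on $P$, which is arbitrary.
\item For $0\ne x\in P$, the element $xz^e$ acts freely on $T_Y$ if and only if $q(x)+e\ell(x)\ne0$. Here $e=0$ if $G=\He$.
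\end{enumerate}
\end{lemma}

\begin{proof}
Taking the origin at a fixed point of $k$ gives $H^1(G,T_Y)=H^1(G/\langle k\rangle,M)$, where $M=\theta^{-1}\Lambda_Y/\Lambda_Y$. Since $I^2M=0$, a cocycle of $P$ is a pair $\tau_Y(u),\tau_Y(v)\in M$ subject only to
\[
(v-1)\tau_Y(u)=(u-1)\tau_Y(v).
\]
Let $\Lambda_Y=L_1$. The equation says that the bilinear form $\langle y,\tau_Y(x)\rangle$ is symmetric. By \eqref{pair}, every symmetric form occurs, and the cocycles giving the form zero are exactly the coboundaries.

Let $\Lambda_Y=L_2$. By the isomorphism in \eqref{pair}, the equation says that $\tau_Y$ has values in $\theta^{-1}L_1/L_2$. So the cocycles correspond to arbitrary bilinear forms $\langle y,\tau_Y(x)\rangle$. The coboundaries form a group of order $3$. Their forms are alternating, since $(u-1)^2\theta^{-1}L_2\subset\theta R^3\subset L_1$. This proves (1).

For (2), note that $\tau_Y(z)$ is an arbitrary element of $M^P$, which equals $IM$ by \eqref{pair}. For (3) we may assume that $x=u$. A vector $t\in\theta^{-1}L_1$ has $t_1\in R$ if and only if $t\in R^3$, if and only if $\langle u,t\rangle=0$. Now apply \eqref{fix} to $T_Y$.
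\end{proof}

We write $q=(q_1,q_2,q_3,q_4)$, where $q_i=q(x_i)$. These values are subject only to $\sum q_i=0$.

\subsection{Codes}
Call the tame lines \emph{active}, and also $Y$ if $\Lambda_Y=L_2$. For an active summand put $Q_i=\Lambda_i/I\Lambda_i\cong\FF_3$. Let $Q$ be the sum of these groups, let $\Lambda^-$ be the kernel of $\Lambda^+\to Q$, and put $\widehat G=\Gamma^+/\Lambda^-$. This is a central extension of $G$ by $Q$.

\begin{lemma}
We have $\Lambda^-\subset\Lambda$. The group $\widehat G$ has exponent $3$ and nilpotency class at most $2$.
\end{lemma}

\begin{proof}
The cube of a lift of $g$ has the components $3\pr_g\tau_i(g)$. On an active summand this vector lies in $\theta\pr_g\Lambda_i\subset I\Lambda_i$. So $\widehat G$ has exponent $3$. The commutator of lifts of $k$ and $g$ lies in $\theta R$ on a tame line, and in $\theta\tau_Y(g)+L_1=L_1$ on an active $Y$. So the class is at most $2$.

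If $V_i$ is wild, the $V_i$-component of the cube of a lift of $x_i$ in $\Gamma$ generates $\Lambda_i/\theta\Lambda_i$. Its component in another wild line is zero, and the remaining components lie in $\Lambda$ by Proposition \ref{lattices}. So $\Lambda_i\subset\Lambda$. Together with Proposition \ref{lattices} this gives $\Lambda^-\subset\Lambda$.
\end{proof}

We call linear forms $c=\sum c_i\eps_i$ on $Q$ \emph{words}, where the $\eps_i$ are the coordinates. A \emph{code} is a vector space of words. A word is a \emph{relation} if it extends to a homomorphism $\widehat G\to\FF_3$. By the lemma, this means that it vanishes on $Q\cap\widehat G'$, and $\widehat G'$ is generated by the commutators of lifts of generators of $G$. So the relations are the words satisfying
\begin{equation}\label{rel}
\begin{array}{ll}
\sum_ic_i\beta_i=0&\text{if $G$ is Abelian},\\[2pt]
\text{no condition}&\text{if }G=\He,\\[2pt]
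c_Y\ell(x)+c_1\beta_1(x,z)+c_5\beta_5(x,z)=0\text{ for all }x\in P&\text{if }G=\He\times\ZZ_3 .
\end{array}
\end{equation}
Terms belonging to inactive summands are to be omitted. For a tame line put $D_i=\langle\lambda_i,\psi_i\rangle\le G^*$, and put $D_Y=P^*\le G^*$.

\begin{prop}\label{codes}
Fix lattices and cocycles as above, and thereby $\Gamma^+$.
\begin{enumerate}
\item Consider the subgroups $\Gamma\supset\Lambda^-$ with $\Lambda^+\Gamma=\Gamma^+$ whose lattice projects onto every $\Lambda_U$. They correspond bijectively to the pairs $(C,s)$, where $C$ is a code of relations without words of weight one, and $s\colon C\to\Hom(\Gamma^+,\FF_3)$ is a linear map such that $s(c)$ extends $c$. The correspondence is
\[
\Gamma=\bigcap_{c\in C}\ker s(c).
\]
\item An element $g\ne1$ of $G$ acts freely on $T$ if it acts freely on some $T_i$. Otherwise let $\gamma\in\Gamma^+$ be a lift with a fixed point. Then $g$ acts freely on $T$ if and only if $s(c)(\gamma)\ne0$ for some $c\in C$ supported on the summands on which $g$ is the identity.
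\item The maps $s$ for a given $C$ form a torsor under $\Hom(C,G^*)$. On an active summand $V_i$, the maps $w\mapsto\omega^bw+d$ normalizing $\Gamma^+$ fix $C$. They add to $s$ exactly the maps $c\mapsto c_if$ with $f\in D_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $Q$ is central in $\widehat G$, such a subgroup is normal, and $\Gamma^+/\Gamma=Q/K$ with $K=\Lambda/\Lambda^-$. Put $C=K^\perp$, and let $s(c)$ be the extension of $c$ vanishing on $\Gamma$. This construction is reversible. The condition on projections says that no non-zero word of $C$ is supported in one isotypic component. Only for type $1$ does a component contain two active summands, and a non-zero relation supported there has weight one, because $\beta_j\ne0=\beta_5$.

(2) The first claim is clear. In the other case, the lifts of $g$ in $\Gamma^+$ with a fixed point form the coset $(\Lambda^+\cap(g-1)V)\gamma$. It misses $\Gamma$ if and only if some $s(c)$ vanishes on $\Lambda^+\cap(g-1)V$ but not on $\gamma$. The image of $\Lambda^+\cap(g-1)V$ in $Q$ is the sum of those $Q_i$ for which $g\neq1$ on $V_i$. For $Y$ this follows from $(0,1,-1)\in(u-1)Y$.

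(3) The first claim is clear. Multiplication by $\omega$ changes a lift of $g$ by $\theta\tau_i(g)\in\Lambda_i$. Modulo $I\Lambda_i$ this is $\psi_i(g)$ on a line, and $0$ on $Y$. Translation by $d$ changes the lift by $(1-g)d$. On a line we need $d\in\theta^{-1}R$, and obtain the multiples of $\lambda_i$. On $Y$ we need $d\in\theta^{-1}L_1$, and obtain $P^*$ by \eqref{pair}.
\end{proof}

\begin{rem}\label{moves}
Once $\Lambda^+$ is fixed, the linear part of a strict equivalence is a unit of $R$ on each irreducible isotypic component, and lies in $\GL_2(R)$ on a double one. A map which moves only an inactive component and normalizes $\Gamma^+$ acts trivially on $\widehat G$. After normalizing the wild lines, the following operations therefore generate strict equivalence:
\begin{itemize}
\item those of Proposition \ref{codes} (3);
\item \emph{sign changes} on tame lines and on $Y$, which replace $\tau_i$ by $-\tau_i$ and $c_i$ by $-c_i$;
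\item base changes in a double component.
\end{itemize}
If the maps $c\mapsto\sum c_if_i$ with $f_i\in D_i$ exhaust $\Hom(C,G^*)$, then all choices of $s$ are equivalent. We then say that $s$ is \emph{irrelevant}.

Note also that, by (2), an element which is the identity on at most one active summand acts freely on $T$ only if it does so on some $T_i$.
\end{rem}

\section{Enumeration of the Biholomorphism and Diffeomorphism Classes}\label{sec-count}

The data $\beta_i$, $q$, $a$, $\ell$ and $C$ were defined by formulae compatible with real affine conjugation. So $\Sigma_\RR$ acts on them by transport of structure, up to sign changes. We count orbits either directly or with Burnside's lemma.

Let $S=\{c\in\FF_3^4\mid\sum c_i=0\}$, with $\mathfrak S_4$ permuting the coordinates. The plane $\mathbb P(S)$ has $13$ points, $13$ lines and $52$ flags. An involution fixes $5$ points, $5$ lines and $12$ flags. A $3$-cycle acts on $S$ as a single Jordan block, so it fixes one point, one line and one flag. A $4$-cycle fixes one point, one line and no flag. The numbers of orbits are therefore:
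\begin{equation}\label{orbits}
\begin{array}{l|ccc}
&\mathfrak A_3&\mathfrak S_3&\mathfrak S_4\\\hline
\text{points, or lines}&5&5&3\\
\text{flags}&18&15&7
\end{array}
\end{equation}

\subsection{The Case $\ZZ_3^2$}
All summands are active. The action is free if and only if $\beta_1,\dots,\beta_4\ne0$. After sign changes these four forms equal a fixed volume form on $P$, and $\GL(P)$ acts on codes by permuting the coordinates. A code $C$ projects injectively to the first four coordinates, and $D_1=\dots=D_4=G^*$. So $s$ is irrelevant.

For fourfolds, $\mathcal M$ is thus the set of subspaces of $S$. By \eqref{orbits} there are $1+5+5+1=12$ biholomorphism classes and $1+3+3+1=8$ diffeomorphism classes, in agreement with \cite{DG}.

For type $1$, the code $C$ is the graph of a linear form $c_5$ on a subspace $\ov C\le S$. The base changes of $V_j\oplus V_5$ which preserve our normalization replace $c_5$ by $\pm c_5+tc_j$, with $t\in\FF_3$ arbitrary. Put $S_j=\{c\in S\mid c_j=0\}$ and $C_0=\ker c_5\cap S_j$. For fixed $j$, the strict classes then correspond to the pairs
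\[
(\ov C,C_0),\qquad\text{where $\ov C\le S$, and $C_0\le\ov C\cap S_j$ has codimension at most one.}
\]
We count them according to $\dim(\ov C\cap S_j)=0,1,2$. There are $10+16\cdot2+2\cdot5=52$ pairs. In the stabilizer $\mathfrak S_3$ of $j$, a $3$-cycle fixes $1+1\cdot2+2\cdot2=7$ of them, and a transposition fixes $4+6\cdot2+2\cdot3=22$. The numbers of biholomorphism and diffeomorphism classes are therefore
\[
\frac{4\cdot52+2\cdot7}{3}=74\qquad\text{and}\qquad\frac{52+3\cdot22+2\cdot7}{6}=22 .
\]

\subsection{The Case $\ZZ_3^3$}
We write $G$ additively and fix a volume form on it. Then $\beta_i=\vol(p_i,\cdot\,,\cdot)$ for a vector $p_i\in\ker\chi_i$, and the relations are the words with $\sum c_ip_i=0$. The kernel of the action on $T_i$ is $D_i^\perp$. It equals $\langle p_i\rangle$ if $p_i\ne0$, and $\ker\chi_i$ otherwise.

The subgroups of order $3$ of $G$ are generated by $z$, the $x_i$ and the $x_i\pm z$. Both elements $x_i\pm z$ act freely if and only if $p_i\in\{\pm z,\pm x_i\}$. After sign changes there is a partition $\{1,2,3,4\}=J\sqcup J'$ such that
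\[
p_i=x_i\quad(i\in J),\qquad p_i=z\quad(i\in J'),\qquad p_5\in\{0,x_1,\dots,x_4\}.
\]
No further sign change is available, except on $V_5$ if $p_5=0$. If $p_5=0$, then $C$ has no non-zero word supported on $\{i,5\}$, so the freeness of the $x_i$ forces $J=\emptyset$.

\smallskip
\emph{The invariant of $s$.} The group $\Gamma^+$ acts on $V_i/\theta R$ through $(\theta^{-1}R/\theta R)\rtimes\langle\omega\rangle\cong\He$. The central coordinate of this group is a function $\sigma_i\colon\Gamma^+\to\FF_3$ which depends only on the action on $V_i/\theta R$, extends $\eps_i$, and satisfies
\[
\sigma_i(\gamma\gamma')=\sigma_i(\gamma)+\sigma_i(\gamma')+\tfrac12\beta_i(\gamma,\gamma').
\]
These properties determine $\sigma_i$ up to $D_i$. For $c\in C$ the function $s(c)-\sum c_i\sigma_i$ lies in $G^*$, so we obtain a linear form on $C\otimes G\subset G^5$. By Proposition \ref{codes} (3), a complete invariant of $s$ is the restriction $\ov s$ of this form to
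\[
M=\{(y_1,\dots,y_5)\in C\otimes G\mid y_i\in D_i^\perp\text{ for all }i\}.
\]
It does not depend on the $\sigma_i$, and every $\ov s\in M^*$ occurs.

A tuple $(y_i)$ lies in $C\otimes G$ if and only if $(f(y_i))_i\in C$ for all $f\in G^*$. If $p_5=0$, taking $f\in P^*$ shows that $y_5=0$ on $M$. So we can always write $y_i=m_ip_i$, with $m_5=0$ if $p_5=0$, and regard $M$ as a space of vectors $m\in\FF_3^5$. Let $S_{J'}$ be the space of words of $S$ supported on $J'$. Taking $f=\chi_5$ and $f\in P^*$ separately gives
\[
M=(C\cap S_{J'})\oplus M_P,
\]
where $M_P$ consists of the $m$ supported on $J\cup\{5\}$ with $(m_if(p_i))_i\in C$ for all $f\in P^*$. Such an $m$ satisfies $\sum m_i\,p_i\otimes p_i=0$.

Up to scalars, the only linear relation among the four tensors $x_i\otimes x_i$ is that their sum is zero. The linear relations among the four vectors $x_i$ form the two-dimensional code $\mathcal T=\{(f(x_i))_i\mid f\in P^*\}$. Its four one-dimensional subcodes have weight $3$ and are determined by their supports. Hence, if the $p_i$ with $i\in J\cup\{5\}$ are distinct, then $M_P=0$ unless there are four of them and $C$ contains their relation code $\mathcal T$. In that case $M_P$ is spanned by the vector with four entries $1$.

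By Proposition \ref{codes} (2), the remaining freeness conditions are as follows.
\begin{itemize}
\item If $J=\emptyset$, the element $z$ requires $\ov s\ne0$.
\item If $p_5=x_j$ with $j\in J$, the element $x_j$ requires $r=\eps_j-\eps_5\in C$ and $\ov s(r)\ne0$.
\end{itemize}

\smallskip
\emph{The action of $\Sigma_\RR$.} An element $A$ inducing the permutation $\pi$ puts $\det(A)Ap_i$ in position $\pi(i)$. Sign changes do not affect the coordinates $m_i$. So $A$ acts on $M$ as $\det(A)\pi$. In particular, $A=-1$ fixes the $p_i$ and $C$, and replaces $\ov s$ by $-\ov s$. To count diffeomorphism classes we may therefore take $\ov s$ up to sign, and let the group act on $M$ by permutations.

\begin{prop}\label{Z33}
The classes of type $2$ are given by the following table.
\begin{center}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|r|r|r|r|}\hline
&&$|J|$&strict&fixed by $\mathfrak A_3$&bihol.&diffeo.\\\hline\hline
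(a)&$p_5=0$&$0$&$364$&$10$&$128$&$27$\\\hline
(b)&$p_5=x_j$, $j\notin J$&$0$&$4\cdot156$&$6$&$212$&$25$\\
(c)&&$1$&$12\cdot22$&$0$&$88$&$11$\\
(d)&&$2$&$12\cdot10$&$0$&$40$&$7$\\
(e)&&$3$&$4\cdot8$&$5$&$14$&$5$\\\hline
(f)&$p_5=x_j$, $j\in J$&$1$&$4\cdot44$&$14$&$68$&$10$\\
(g)&&$2$&$12\cdot8$&$0$&$32$&$3$\\
(h)&&$3$&$12\cdot4$&$0$&$16$&$2$\\
(i)&&$4$&$4\cdot16$&$10$&$28$&$6$\\\hline\hline
&total&&$1788$&$45$&$626$&$96$\\\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
In rows (b)--(i), the first factor counts the pairs $(j,J)$. The group $\mathfrak S_4$ permutes them transitively, so we fix one pair and use its stabilizer. The group $\mathfrak A_3$ fixes one pair if there are $4$, and none if there are $12$. The number of biholomorphism classes follows from the two preceding columns.

(a) The code $C$ is the graph of a linear form, given up to sign, on a subspace $\ov C\le S$. Let $C_0$ be its kernel. Then $M=C_0$. So the data are $C_0\le\ov C$ of codimension at most one and $0\ne\ov s\in C_0^*$. According to $\dim C_0=1,2,3$, there are $13\cdot2\cdot5+13\cdot8\cdot2+26=364$ of them, and $\mathfrak A_3$ fixes $4+4+2$. Up to the sign of $\ov s$, the data are chains $\ker\ov s<C_0\le\ov C$. Such a chain amounts to a point or a line of $\mathbb P(S)$, or in three different ways to a flag. By \eqref{orbits} there are $3+3+3\cdot7=27$ orbits.

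(b) Here $M=C\le S$ and $\ov s\ne0$. There are $13\cdot2+13\cdot8+26=156$ pairs $(C,\ov s)$, and a $3$-cycle fixes $2+2+2$. Up to sign they are points, flags and lines. This gives $5+15+5=25$ orbits of $\mathfrak S_3$.

(c) Here $M=C$ is any subspace of the two-dimensional space $S_{J'}$. There are $1+4\cdot3+9=22$ pairs. The stabilizer acts by a transposition, which has three orbits on the one-dimensional subspaces. Taking $\ov s$ up to sign, we get $1+3\cdot2+(1+3)=11$ orbits.

(d) The space of relations is spanned by a word of weight $2$ on $J'$ and a word of weight $3$ on $J\cup\{5\}$. It has six subspaces $C$. For the two containing $S_{J'}$ we have $\dim M=1$, and otherwise $M=0$. This gives $10$ pairs, or $8$ up to sign. The element $-1\in\GL(P)$ interchanges the two one-dimensional codes of weight $5$. The other codes are distinguished by dimension and weight. So there are $7$ orbits.

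(e) Here $C\le\mathcal T$, and $M\neq0$ only for $C=\mathcal T$. There are $1+4+3=8$ pairs. A $3$-cycle fixes $1+1+3$ of them, and up to sign $\mathfrak S_3$ has $1+2+2$ orbits.

In the remaining rows $C=\langle r\rangle\oplus C'$, where $C'$ is any code of relations supported on $\{1,2,3,4\}$. Correspondingly $M=\langle r\rangle\oplus M'$, where $M'$ is formed from $C'$ as above. The data are $\ov s(r)=\pm1$ and a pair $(C',s')$ with $s'\in(M')^*$. For the diffeomorphism classes we use the sign to achieve $\ov s(r)=1$, and count the orbits of the pairs $(C',s')$ under permutations.

(f) Here $M'=C'\le S_{J'}$, so there are $22$ pairs as in (c). A $3$-cycle of $J'$ fixes $1+3+3=7$ of them. A transposition fixes $1+(3+1)+3=8$. So there are $(22+3\cdot8+2\cdot7)/6=10$ orbits.

(g) Here $M'=C'$ is $0$ or the one-dimensional space $S_{J'}$, so there are $4$ pairs. The transposition of $J'$ replaces $s'$ by $-s'$, leaving $3$ orbits.

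(h) The relations on $\{1,2,3,4\}$ form a one-dimensional space, and $M'=0$. There are $2$ pairs and $2$ orbits.

(i) There are $8$ pairs as in (e), and a $3$-cycle fixes $5$. The group $\mathfrak S_3$ has $1+2+3$ orbits.
\end{proof}

\subsection{The Case $\He$}
Every word is a relation. We have $D_Y=G^*$, and $D_i=G^*$ for a tame line with $\beta_i\ne0$. Each code in this subsection projects injectively to these coordinates, so $s$ is always irrelevant.

\smallskip
\emph{Fourfolds and type $3$.} The element $k$ acts freely if and only if $V_1$ is wild, and then $x_1$ acts freely too. The other elements require $q_2q_3q_4\ne0$. Up to sign there are four such forms: $(0,1,1,1)$ and three rearrangements of $(1,1,-1,-1)$. They form two orbits, under $\mathfrak A_3$ as well as under $\mathcal B$.

For fourfolds $C=0$, and the two lattices give $4$ classes for both equivalence relations, in agreement with \cite{DG}. For type $3$ there is one more possibility up to a sign change on $V_2$, namely $\Lambda_Y=L_2$ and $C=\langle\eps_2+\eps_Y\rangle$. So there are $6$ classes for both equivalence relations.

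\smallskip
\emph{Type $4$.} Let the \emph{level} $d_i$ of $V_i$ be $2$ if $V_i$ is wild, $1$ if it is tame with $\beta_i\ne0$, and $0$ otherwise. At level $1$ we normalize $\beta_i$ to be a fixed volume form on $P$. At level $0$ the sign change remains available.

The elements $x_3$ and $x_4$ act freely if and only if $q_3q_4\ne0$. Up to sign this leaves six forms:
\begin{align*}
q^1&=(1,0,1,1),&q^2&=(0,1,1,1),&q^3&=(-1,-1,1,1),\\
q^4&=(0,0,1,-1),&q^5&=(1,-1,1,-1),&q^6&=(-1,1,1,-1).
\end{align*}
For $i\le2$, the element $x_i$ acts freely if and only if $d_i\ne0$ or $q_i\ne0$.

The element $k$ acts freely if one of the lines is wild. If both are tame, the commutator $\kappa$ of lifts of $u$ and $v$ acts on $V_1\oplus V_2$ as a translation $t\in\Lambda_1\oplus\Lambda_2$. So $t^{-1}\kappa$ is a lift of $k^{\pm1}$ with a fixed point. Since every $s(c)$ vanishes on $\kappa$, Proposition \ref{codes} (2) gives
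\begin{equation}\label{kfree}
k\text{ acts freely}\iff \textstyle\sum_i c_i\beta_i(u,v)\ne0\text{ for some }c\in C\text{ with }c_Y=0.
\end{equation}
Thus the levels $(0,0)$ are impossible. For the levels $(1,1)$ and $(1,0)$ the condition is $c=\eps_1+\eps_2\in C$, after a sign change on $V_2$ in the second case.

We list the possibilities for $d_1\ge d_2$. Codes not involving $\eps_Y$ occur with both lattices, and $q$ matters only up to sign. Codes involving $\eps_Y$ require $\Lambda_Y=L_2$. For the levels $(2,0)$ such a code is normalized by a sign change on $V_2$. For the other levels we need the sign change on $Y$, so that $q$ and $-q$ become inequivalent. We mark these codes with $\dagger$.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|r|r|}\hline
$(d_1,d_2)$&codes&$\pm q$&bihol.&diffeo.\\\hline\hline
$(2,2)$&$0$&all six&$2\cdot6$&$2\cdot4$\\
$(2,1)$&$0$, \ $\langle\eps_2+\eps_Y\rangle^\dagger$&all six&$2\,(2\cdot6+12)$&$2\cdot5+7$\\
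$(2,0)$&$0$, \ $\langle\eps_2+\eps_Y\rangle$&$q^2,q^3,q^5,q^6$&$2\,(3\cdot4)$&$3\cdot3$\\
$(1,1)$&$\langle c\rangle$, \ $\langle c,\eps_1+\eps_Y\rangle^\dagger$&all six&$2\cdot6+12$&$2\cdot4+6$\\
$(1,0)$&$\langle c\rangle$, \ $\langle c,\eps_1+\eps_Y\rangle^\dagger$&$q^2,q^3,q^5,q^6$&$2\,(2\cdot4+8)$&$2\cdot3+4$\\\hline\hline
total&&&$140$&$58$\\\hline
\end{tabular}
\end{center}
Since $\Sigma_\CC=1$, the fourth column simply counts the data. The factor $2$ in front of a bracket accounts for the reversed pair of levels.

For the last column, $\Sigma_\RR$ acts through $\langle(12),(34)\rangle$, and only $(34)$ preserves unequal levels. We have
\begin{align*}
(12)&\colon\ q^1\leftrightarrow q^2,\quad q^5\leftrightarrow q^6,\quad q^3,q^4\text{ fixed};\\
(34)&\colon\ q^4\mapsto-q^4,\quad q^5\leftrightarrow-q^6,\quad q^1,q^2,q^3\text{ fixed}.
\end{align*}
Up to sign there are $4$ orbits of the whole group. There are $5$ orbits of $(34)$, and $3$ of them have $q_2\ne0$.

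Now consider the codes marked $\dagger$. The element $(34)$ has determinant $-1$, so it reverses the $\beta_i$. Restoring the $\beta_i$ and then the code forces a sign change on $Y$. Thus it acts by $q\mapsto-(34)q$, with the $7$ orbits
\[
\{\pm q^1\},\ \{\pm q^2\},\ \{\pm q^3\},\ \{q^4\},\ \{-q^4\},\ \{q^5,q^6\},\ \{-q^5,-q^6\}.
\]
Four of them have $q_2\ne0$. For the levels $(1,1)$ the code contains $\eps_1+\eps_Y$ and $\eps_2-\eps_Y$. So interchanging the two lines contributes a second sign besides the determinant, and $(12)$ acts by $q\mapsto(12)q$. It merges only the first two orbits, which leaves $6$.

\subsection{The Case $\He\times\ZZ_3$}
The line $V_5$ is tame, and we take $\psi_5\in P^*$. For $i\ge2$ the elements $x_iz^{\pm1}$ have to act freely on $T_Y$. By Lemma \ref{Ycoc}, exactly one of $q_i$ and $\ell(x_i)$ is then non-zero. So one of the following holds:
\begin{itemize}
\item[(i)] $\ell=0$ and $q_2q_3q_4\ne0$;
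\item[(ii)] $\ker\ell=\langle x_1\rangle$ and $q=0$;
\item[(iii)] $\ker\ell=\langle x_m\rangle$ with $m\ge2$, $q_1=-q_m\ne0$, and the other two $q_i$ vanish.
\end{itemize}
The elements $kz^{\pm1}$ have to act freely on $T_1$. So exactly one of $\tau_1(k)$ and $\tau_1(z)$ is non-zero. It remains to check the elements $k$, $z$, $x_1z^e$ and $x_2,x_3,x_4$.

\smallskip
\emph{The line $V_1$ is wild.} Then $\tau_1(z)=0$, and $\tau_1$ is unique up to units. The elements $k$ and $x_1z^e$ act freely on $T_1$. The element $z$ has to act freely on $T_Y$. So either $\Lambda_Y=L_1$ and $a\ne0$, or (ii) or (iii) holds. For $i\ge2$ the element $x_i$ requires $q_i\ne0$ or $\psi_5(x_i)\ne0$.

By \eqref{rel}, a non-zero code exists only if $\psi_5=\pm\ell\ne0$. It is then unique, and $s$ is irrelevant because $D_Y+D_5=G^*$. We obtain the following families.
\begin{itemize}
\item $\Lambda_Y=L_1$, and $a=1$ after a sign change. There are $8$ forms $q$ and $5$ choices of $\pm\psi_5$, and $\mathfrak A_3$ fixes $2\cdot2$ of these $40$ pairs. Inverting $z$ reverses $a$, so it identifies $q$ with $-q$. On the remaining $4\cdot5$ pairs, $\mathfrak S_3$ has $(20+3\cdot6+2\cdot2)/6=7$ orbits.
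\item Case (ii). Here $\psi_5=\pm\chi_1$, and there are two codes.
\item Case (iii). There are three choices of $m$, and for each of them two choices of $\pm(q,\ell)$. The latter are interchanged by inverting $z$. Either $\psi_5=\pm\chi_1$ and $C=0$, or $\psi_5=\pm\chi_m$ and there are two codes.
\end{itemize}

\smallskip
\emph{The line $V_1$ is tame.} Then $\psi_1(z)\ne0$, and $z$ acts freely. The criterion \eqref{kfree} applies to the lines $V_1$ and $V_5$. In view of \eqref{rel}, it says that $\psi_1(x_1)\ne0$, that $\psi_5=\pm\chi_1$, and that $C$ contains the resulting relation $c$ with support $\{1,5\}$. All $x_i$ then act freely.

Up to sign, the class of $\tau_1$ is determined by the exponent $e=\pm1$ with $\psi_1(x_1z^e)=0$. The last freeness condition is $q_1+e\ell(x_1)\ne0$, which excludes (ii). In cases (i) and (iii) the only admissible code containing $c$ is $\langle c\rangle$. Moreover $s$ is irrelevant, because $D_1+D_5=G^*$. We obtain the following families.
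\begin{itemize}
\item $\Lambda_Y=L_1$. Then $q$ is one of the $6$ rearrangements of $(1,1,-1,-1)$, and $a$ is arbitrary. There are $9$ choices of $\pm(q,a)$ and two of $e$.
\item $\Lambda_Y=L_2$ and $\ell=0$. There are $3$ choices of $\pm q$ and two of $e$.
\item Case (iii). Then $q_1=e\ell(x_1)$, so $m$ and $e$ determine $\pm(q,\ell)$.
\end{itemize}
The group $\mathfrak A_3$ permutes the three choices of $\pm q$ cyclically in each of these families. The element $-1\in\GL(P)$ replaces $e$ by $-e$ and fixes $\pm(q,a)$, while inverting $z$ replaces $(a,e)$ by $(-a,-e)$. So $\Sigma_\RR$ has the two orbits $a=0$ and $a\ne0$ on the first family, and is transitive on each of the other two.

Altogether we have found:
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccc|ccc|c|}\hline
&\multicolumn{3}{c|}{$V_1$ wild}&\multicolumn{3}{c|}{$V_1$ tame}&total\\
&$L_1$&(ii)&(iii)&$L_1$&$L_2$, $\ell=0$&(iii)&\\\hline\hline
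strict classes&$40$&$2$&$18$&$18$&$6$&$6$&$90$\\
biholomorphism classes&$16$&$2$&$6$&$6$&$2$&$2$&$34$\\
diffeomorphism classes&$7$&$2$&$3$&$2$&$1$&$1$&$16$\\\hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{thmB}}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Section \ref{sec-groups}, every rigid hyperelliptic fivefold has one of the five types. The type depends only on $G$ and $V+\ov V$, so it is an invariant of the fundamental group. By Section \ref{sec-latt}, the fivefold arises from the data listed in Section \ref{sec-count}. Conversely, by Proposition \ref{codes}, all these data define free actions, and the quotients are rigid because $V$ and $\ov V$ are disjoint. Adding up, we get
\[
74+626+6+140+34=880\qquad\text{and}\qquad22+96+6+58+16=198
\]
biholomorphism and diffeomorphism classes. The statement on fundamental groups is Bieberbach's theorem. The lattice $3\Lambda^+\cong R^5$ is a normal subgroup of finite index in $\Gamma$, so $X$ is an \'etale quotient of $E^5$.

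For types $2$, $4$ and $5$ the representation $V+\ov V$ is multiplicity free. Hence every hyperelliptic manifold with the same fundamental group is rigid. For types $1$ and $3$, replace the complex structure on one line of the double component by its conjugate. The group $\Gamma$ still acts holomorphically, and the new analytic representation contains two conjugate characters. So the new quotient is not rigid.
\end{proof}

\begin{rem}\label{six}
Five is the largest dimension in which rigidity forces the holonomy group to be a $3$-group. Let $F$ be the free group on $g,h$, mapping onto $\ZZ_4^2$. Choose one character $\lambda$ from each of the six conjugate pairs of characters of order $4$. Since $\dim H^1(F,\CC_\lambda)=1$, there is a unique affine action of $F$ on $\CC$ with linear part $\lambda$ and no global fixed point, up to affine conjugation. It can be defined over $\ZZ[i]$. Let $\Gamma$ be the image of $F$ under the product of these six actions. The commutator $[g,h]$ is a translation with all components non-zero, so $\Gamma$ is crystallographic with holonomy $\ZZ_4^2$.

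The construction is invariant under $\operatorname{Aut}(F)$ up to real affine conjugation. To see that $\Gamma$ is torsion free, it therefore suffices to apply \eqref{fix} to $g^2$. On its fixed space we may assume that
\[
g(w_1,w_2)=(w_1+1,\,1-w_2),\qquad h(w_1,w_2)=(iw_1,iw_2).
\]
The projected lattice is generated as a module by the translations $g^4=(4,0)$ and $[g,h]=(1-i,1-i)$. It equals $(1-i)\cdot\{w\in\ZZ[i]^2\mid w_1\equiv w_2\bmod2\}$ and does not contain $g^2=(2,0)$. So $\CC^6/\Gamma$ is a rigid hyperelliptic sixfold with holonomy $\ZZ_4^2$. Adding factors $\CC/\ZZ[i]$, on which the group acts by one of the chosen characters, gives examples in every dimension $n\ge6$.
\end{rem}

\end{document}
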